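\documentclass[11pt,a4paper]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[ruled,linesnumbered,algo2e,vlined]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pv}[1]{\langle #1 \rangle}
\newcommand{\cut}[2]{\langle\!\langle #1 \rangle\!\rangle_{#2}}
\newcommand{\longest}[1]{\lceil #1 \rceil}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\PDAWG}{\mathsf{PDAWG}}
\newcommand{\PFactor}{\mathsf{PFactor}}
\newcommand{\RPos}{\mathsf{RPos}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\child}{\mathsf{child}}
\newcommand{\Inc}{\mathsf{In}}
\newcommand{\Links}{\mathsf{Links}}
\newcommand{\High}{\mathsf{High}}
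\newcommand{\Low}{\mathsf{Low}}
\newcommand{\vS}{v^{\mathrm{S}}}
\newcommand{\vL}{v^{\mathrm{L}}}
\newcommand{\occ}{\mathit{occ}}
\SetArgSty{textup}

\title{Parameterized DAWGs: \\ optimal online construction and tight bounds on edge redirections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings over static characters $\Sigma$ and parameter characters $\Pi$ \emph{p-match} if a one-to-one renaming of the parameter characters turns one into the other.
The \emph{parameterized directed acyclic word graph} (\emph{PDAWG}) of Nakashima et al.\ is a linear-size index for p-matching.
They built it online in $O(n|\Pi|\log(|\Pi|+|\Sigma|))$ time for a text of length $n$, and asked whether this bound is tight.
We remove the factor $|\Pi|$.
Our algorithm maintains the PDAWG, with every edge and suffix link stored as a direct pointer, using $O(n)$ dictionary operations and $O(n)$ further time and space.
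This gives $O(n\log(|\Pi|+|\Sigma|))$ time on a pointer machine, which is optimal in the comparison model, and $O(n)$ expected time on the word RAM.
The same bounds hold for right-to-left online construction of the parameterized suffix tree.
We also analyze the original algorithm.
It makes $O(n\min\{|\Pi|^{1/2},n^{1/4}\})$ changes to the graph, and this bound is attained whenever $n\le|\Sigma|^{|\Pi|}$.
\end{abstract}

\section{Introduction}

In the \emph{parameterized matching problem} (\emph{p-matching problem}), which Baker~\cite{Baker93,Baker96} introduced to detect duplicated code, strings are written over an alphabet $\Sigma$ of static characters and a disjoint alphabet $\Pi$ of parameter characters.
A pattern occurs in a text wherever it agrees with a factor of the text up to a one-to-one renaming of the parameter characters.

The classical index for this problem is the \emph{parameterized suffix tree} (\emph{p-suffix tree})~\cite{Baker93}.
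For a text of length $n$, it can be built in $O(n\log(|\Pi|+|\Sigma|))$ time, either offline~\cite{Kosaraju95} or online from left to right~\cite{Shibuya04}.
Randomized algorithms achieve $O(n)$ time in both settings~\cite{ColeH03,LeeNP11}.

For static strings there is another online route to an index.
The \emph{directed acyclic word graph} (\emph{DAWG}) can be built from left to right in $O(n\log|\Sigma|)$ time~\cite{Blumer85,Crochemore86}, and this is dual to Weiner's right-to-left construction of the suffix tree~\cite{Weiner73}.
Nakashima et al.~\cite{PDAWG} carried this picture over to p-matching.
They defined the \emph{parameterized DAWG} (\emph{PDAWG}), proved that it has linear size, and showed that its suffix links form the p-suffix tree of the reversed text.
Their online construction, however, has the time bound $O(n|\Pi|\log(|\Pi|+|\Sigma|))$.
Whether this is tight is the main open question of their paper, and we know of no later improvement.
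Related indexes have received more attention.
Right-to-left parameterized position heaps can be built in $O(n\log(|\Pi|+|\Sigma|))$ time, but queries of length $m$ pay an extra $O(m|\Pi|)$ term~\cite{Fujisato18}.
For the parameterized Burrows--Wheeler transform in compact space, Iseri et al.~\cite{Iseri24} improved the online bound $O(n|\Pi|\log n/\log\log n)$ of Hashimoto et al.~\cite{Hashimoto22} to $O(n\log|\Pi|\log n/\log\log n)$.

The factor $|\Pi|$ in the PDAWG construction comes from a single operation.
Appending a character may split a node into a \emph{short half} and a \emph{long half}, and the incoming edges must then be divided between the two.
The algorithm of~\cite{PDAWG}, like that of Blumer et al.~\cite{Blumer85}, always reuses the old node as the long half and \emph{redirects} the edges of the short half.
This paper studies the cost of these splits.

Firstly, we show that if one always moves the \emph{smaller} of the two sets of edges, then only $O(n)$ edges are moved in total, whatever the alphabets are (Theorem~\ref{thm:smaller}).
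The usual halving argument gives only $O(n\log n)$.
We save the logarithm by showing that an edge which is moved many times marks a place where the parameterized suffix trie branches into two heavy parts, and that such places are rare.

Secondly, we give an online algorithm that maintains the PDAWG with $O(n)$ dictionary operations and $O(n)$ further time (Theorem~\ref{thm:main}).
It runs in $O(n\log(|\Pi|+|\Sigma|))$ time on a pointer machine, which is optimal for comparison-based algorithms.
It needs no successor searches, so hashing brings the time down to $O(n)$ in expectation.
By duality, both bounds also hold for building the p-suffix tree from right to left.

Thirdly, we determine how many changes the algorithm of~\cite{PDAWG} makes in the worst case (Theorem~\ref{thm:redirect}).
The answer is $\Theta(n\min\{|\Pi|^{1/2},n^{1/4}\})$, where the lower bound assumes $n\le|\Sigma|^{|\Pi|}$.
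So the analysis in~\cite{PDAWG} is not tight, but no better analysis of that algorithm could have given the optimal time.

The work closest to ours in technique concerns DAWGs of $K$ static strings that grow in an interleaved fashion to total length $n$.
Takagi et al.~\cite{Takagi20} showed that $\Theta(n\min\{K,\sqrt n\})$ redirections occur there, and avoided them by simulating edges with nearest marked ancestor structures on the word RAM.
Inenaga~\cite{Inenaga20} keeps the incoming edges of each node in a sorted set that can be split; this works on a pointer machine and adds a logarithm of the in-degree to each edge traversal.
Both devices are natural candidates for PDAWGs as well, at the price of indirect edges.
We share with~\cite{Inenaga20} the idea of sorting incoming edges, but plain lists and direct pointers suffice for us.
Moving the smaller side of a split, and finding it by two interleaved scans, are classical ideas~\cite{HopcroftU73,EvenS81}.
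What is new is the linear bound on their cost.

Section~\ref{sec:prelim} fixes notation and recalls PDAWGs.
Section~\ref{sec:splits} bounds the smaller sides of the splits, and Section~\ref{sec:algorithm} presents the online algorithm.
Section~\ref{sec:redirect}, which is independent of those two sections, counts redirections.
Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

A \emph{p-string} is a string over $\Sigma\cup\Pi$, where $\Sigma$ and $\Pi$ are disjoint ordered alphabets.
We write $X[i]$ for the $i$-th character of $X$, and $X[i:j]$ for the factor from position $i$ to position $j$, which is the empty string $\varepsilon$ if $j<i$.
Two p-strings $X$ and $Y$ of the same length \emph{p-match}, written $X\approx Y$, if some bijection of $\Sigma\cup\Pi$ that fixes every element of $\Sigma$ maps $X$ to $Y$.
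Equivalently, $X$ and $Y$ have the same static characters at the same positions, and $X[i]=X[j]\Leftrightarrow Y[i]=Y[j]$ for all $i,j$.

Let $\calN=\{1,2,\dots\}\cup\{\infty\}$, which we take to be disjoint from $\Sigma$.
The \emph{prev-encoding} $\pv{X}$~\cite{Baker93,KimC21} keeps the static characters of $X$ and replaces each parameter character by the distance to its previous occurrence, or by $\infty$ if there is none.
We have $X\approx Y$ if and only if $\pv X=\pv Y$.
A string $x=\pv X$ is called a \emph{pv-string}, and the encodings of the suffixes of $X$ are the \emph{pv-suffixes} of $x$ (and of $X$).
For nonempty $x$, let $x^-$ be $x$ without its last symbol.
For $a\in\Sigma\cup\calN$ and $\ell\ge0$, let $\cut{a}{\ell}=\infty$ if $a\in\calN$ and $a>\ell$, and let $\cut{a}{\ell}=a$ otherwise.
If $xa$ is a pv-string and $x'$ is the pv-suffix of $x$ of length $\ell$, then $x'\cut{a}{\ell}$ is the pv-suffix of $xa$ of length $\ell+1$.

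Throughout, $T$ is a text of length $n\ge1$ with $\sigma$ distinct static characters and $\pi$ distinct parameter characters.
We put $T_i=T[1:i]$ and $t(e,i)=\pv{T[e:i]}$.
The set of \emph{end positions} of $x$ in $T_i$ is
\[
 \RPos_i(x)=\{\,p \mid |x|\le p\le i \text{ and } t(p-|x|+1,p)=x\,\},
\]
and $\PFactor(T_i)$ is the set of all $x$ with $\RPos_i(x)\neq\emptyset$.
For $x\in\PFactor(T_i)$, let $[x]_i$ be the class of strings that have the same end positions in $T_i$ as $x$.

If $x$ is a pv-suffix of $y$, then $\RPos_i(y)\subseteq\RPos_i(x)$.
If two strings share an end position, then one is a pv-suffix of the other.
Hence a class $u$ consists of those pv-suffixes of its longest member $\longest u$ whose lengths lie in some interval $[\lo(u),\len(u)]$.
We call $x$ \emph{maximal at time $i$} if $x=\longest{[x]_i}$.
For $e\ge2$ and $p\le i$, the string $t(e,p)$ is maximal at time $i$ if and only if it has an end position in $T_i$ that $t(e-1,p)$ does not have.
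A maximal string stays maximal at all later times.

Our pointer machine has records with constantly many fields, each holding a pointer, a character, or an integer of size $O(n)$.
Characters can be compared, and integers can be compared, added and subtracted.
Logarithms in time bounds are taken to be at least $1$.

\subsection{PDAWGs and node splits}

\begin{defn}[\cite{PDAWG}]
The nodes of $\PDAWG(T_i)$ are the classes $[x]_i$ with $x\in\PFactor(T_i)$.
A node $u$ has an edge labeled $b$ to $\child(u,b)=[\longest{u}b]_i$ whenever $\longest{u}b\in\PFactor(T_i)$.
Each node $u$ other than the \emph{source} $\{\varepsilon\}$ has a \emph{suffix link} to the node $F(u)$ that contains the pv-suffix of $\longest u$ of length $\lo(u)-1$.
The node $[\pv{T_i}]_i$ is the \emph{sink}.
\end{defn}

We identify the edge labeled $b$ that leaves $u$ with the string $\longest{u}b$.
So the edges at time $i$ are the nonempty $x\in\PFactor(T_i)$ such that $x^-$ is maximal at time $i$, and the edge $x$ enters the node $[x]_i$.
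The edges entering one node have distinct lengths.
With this naming no edge ever disappears, although the node it enters may change.

\begin{theorem}[\cite{PDAWG}]\label{thm:known}
$\PDAWG(T)$ has at most $2n$ nodes and $3n$ edges.
Its reversed suffix links form the p-suffix tree of the reversal of\/ $T$, in which a node $u$ has string depth $\len(u)$.
If every node stores its first end position and keeps its outgoing edges in a balanced search tree, then all $\occ$ occurrences of a pattern of length $m$ can be found in $O(m\log(|\Pi|+|\Sigma|)+\occ)$ time.
\end{theorem}

\emph{Step $i$} is the passage from $\PDAWG(T_{i-1})$ to $\PDAWG(T_i)$.
Let $z_i$ be the longest pv-suffix of $T_i$ that lies in $\PFactor(T_{i-1})$, called the \emph{longest repeated suffix} (\emph{LRS}).
Put $k_i=|z_i|$, $k_0=0$ and $v_i=[z_i]_{i-1}$.
Clearly $k_i\le k_{i-1}+1$.
Step $i$ gives the new end position $i$ to exactly the pv-suffixes of $T_i$, which has the following effect.

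\begin{lemma}[Node and suffix link update~\cite{PDAWG}]\label{lem:update}
In step $i$, the pv-suffixes of\/ $T_i$ longer than $k_i$ form the new sink, whose suffix link points to $[z_i]_i$.
If\/ $k_i<\len(v_i)$, then $v_i$ is \emph{split} into the short half\/ $\vS_i=\{x\in v_i\mid |x|\le k_i\}$ and the long half\/ $\vL_i=v_i\setminus\vS_i$.
In that case $F(\vL_i)=\vS_i$, the short half inherits the suffix link of\/ $v_i$, and the suffix links that entered $v_i$ now enter $\vL_i$.
No other node or suffix link changes.
\end{lemma}

If step $i$ has a split, let $S_i$ and $L_i$ be the sets of edges at time $i-1$ that belong to $\vS_i$ and to $\vL_i$, respectively, and let $C_i$ be the set of suffix links entering $v_i$ at time $i-1$.
Otherwise let all three sets be empty.
The algorithm of~\cite{PDAWG} redirects exactly the edges in $S_i$.
Apart from these
\[
 R(T)=\sum_{i=1}^n|S_i|
\]
redirections it makes $\Theta(n)$ changes, and it spends $O(\log(|\Pi|+|\Sigma|))$ time per change.

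\begin{example}
Let $T=\mathtt{axy}$ with $\mathtt a\in\Sigma$ and $\mathtt x,\mathtt y\in\Pi$.
At time $2$ the nodes are $\{\varepsilon\}$, $\{\mathtt a\}$ and $\{\infty,\mathtt a\infty\}$, and the edges are $\mathtt a$, $\infty$ and $\mathtt a\infty$.
We have $z_3=\infty$, so step $3$ splits the last node, with $S_3=\{\infty\}$ and $L_3=\{\mathtt a\infty\}$.
It also creates the edges $\mathtt a\infty\infty$ and $\infty\infty$, both of which enter the new sink.
\end{example}

\subsection{Forks in the parameterized suffix trie}

All our upper bounds use one counting fact.
Suppose that tokens are placed on the nodes of a rooted tree, possibly several on one node, and let the \emph{weight} of a node be the number of tokens in its subtree.
For $K\ge1$, a non-root node is a \emph{$K$-fork} if its weight is at least $K$ and the weight of its parent exceeds its own by at least $K$.

\begin{lemma}\label{lem:fork}
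A tree with $m$ tokens has at most $2m/K$ $K$-forks.
\end{lemma}
\begin{proof}
Call a node heavy if its weight is at least $K$.
The heavy nodes form a tree, say with $\lambda$ leaves, and at most $2\lambda$ of them have a heavy sibling.
Let $\mu$ be the number of $K$-forks without a heavy sibling.
Assign each token to its lowest heavy ancestor, counting a node as its own ancestor.
The $\lambda$ heavy leaves and the parents of these $\mu$ forks are distinct nodes, and each receives at least $K$ tokens.
So $2\lambda+\mu\le2(\lambda+\mu)\le2m/K$.
\end{proof}

The \emph{parameterized suffix trie}, or simply the \emph{trie}, has node set $\PFactor(T)$, and the parent of $x$ is $x^-$.
It has at most $n$ leaves.
For a nonempty $x\in\PFactor(T)$, define
\[
 N(x)=|\RPos_n(x)|,\qquad B(x)=|\{\,p\in\RPos_n(x^-)\mid p+1\notin\RPos_n(x)\,\}|.
\]
Both numbers refer to the whole text and are used only in the analysis.
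Place one token on each of the $n+1$ pv-suffixes of $T$, including $\varepsilon$.
Then $x$ has weight $N(x)$, and its parent has weight $N(x)+B(x)$.
By Lemma~\ref{lem:fork}, the set $H_K=\{\,x\mid N(x)\ge K\text{ and }B(x)\ge K\,\}$ satisfies
\begin{equation}\label{eq:H}
 |H_K|\le 2(n+1)/K .
\end{equation}

\section{The smaller sides of node splits}\label{sec:splits}

In this section we show that the smaller sides of all splits have linear total size.
We first relate incoming edges to forks.

\begin{lemma}\label{lem:B}
If at some time an edge $x$ and $m$ longer edges enter the same node, then $B(x)\ge m-1$.
\end{lemma}
\begin{proof}
Let $x=x_0,x_1,\dots,x_m$ be these edges in order of increasing length, and let $i$ be the time.
The strings $x_0^-,\dots,x_m^-$ are maximal, and each is a proper pv-suffix of the next.
So their sets of end positions strictly decrease, and
\[
 |\RPos_i(x^-)|\ \ge\ m+|\RPos_i(x_m^-)|\ \ge\ m+|\RPos_i(x_m)|\ =\ m+|\RPos_i(x)|.
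\]
Thus at least $m$ positions $p\in\RPos_i(x^-)$ have $p+1\notin\RPos_i(x)$.
All but at most one of them satisfy $p<i$, and for those $p+1\notin\RPos_n(x)$.
\end{proof}

\begin{theorem}\label{thm:smaller}
$\sum_{i=1}^n\min\{|S_i|,|L_i|\}\le34n+32$.
\end{theorem}
\begin{proof}
Let $m_i=\min\{|S_i|,|L_i|\}$ and $g_i=\max\{0,\lfloor(m_i-1)/2\rfloor\}$.
Since $m_i\le2g_i+2$, it suffices to prove $\sum_i g_i\le16(n+1)$.

Consider a step with $g_i\ge1$.
Take the $g_i$ shortest edges of $S_i$ and the $g_i$ shortest edges of $L_i$.
Each of them is shorter than at least $m_i-g_i\ge g_i+1$ edges of $L_i$, so it has $B$-value at least $g_i$ by Lemma~\ref{lem:B}.
Moreover, every member of $v_i$ has $N$-value at least $\nu_i=N(\longest{v_i})\ge1$.
Define the \emph{level} of the step as the integer $j\ge0$ with $2^j\le\min\{g_i,\nu_i\}<2^{j+1}$.

Fix $j$ and let $K=2^j$.
We have just seen that in a step of level $j$, \emph{each of the two halves contains at least $g_i$ strings of $H_K$}.
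We divide these steps into two kinds.
Recall from Lemma~\ref{lem:update} that a string enters the PDAWG once, as a member of a new sink, and that afterwards its node is only ever split.

\emph{Steps with $g_i<2K$.}
Consider the sum of $\max\{0,|u\cap H_K|/K-1\}$ over the current nodes $u$.
It is initially zero.
It increases only when a sink is created, and by at most $|H_K|/K$ in total.
A split in which both halves contain at least $K$ strings of $H_K$ decreases it by one.
So there are at most $|H_K|/K$ steps of this kind, and their values $g_i$ add up to at most $2|H_K|$.

\emph{Steps with $g_i\ge2K$.}
Here $K\le\nu_i<2K$.
For a node $u$, let $I(u)=\{N(x)\mid x\in u\}\cap[K,2K)$.
The set $I(v_i)$ contains $\nu_i$, so it is nonempty.
Every member of $\vS_i$ is a pv-suffix of every member of $\vL_i$, and only the former end at position $i$.
Hence the $N$-values in $\vS_i$ are strictly larger than those in $\vL_i$, and $I(\vS_i)$ and $I(\vL_i)$ partition $I(v_i)$.
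Choose a half $u$ with $|I(u)|\le|I(v_i)|/2$, and charge one unit to each of $g_i$ strings of $H_K$ in $u$.
For a fixed string, the size of the set $I$ of its node is at most $2^j$, never increases, and is positive before each charge and at least halved by it.
So no string is charged more than $j+1$ times, and the values $g_i$ of these steps add up to at most $(j+1)|H_K|$.

Summing over all levels and using~\eqref{eq:H}, we obtain
\[
 \sum_{i=1}^n g_i\ \le\ \sum_{j\ge0}(j+3)\,\frac{2(n+1)}{2^j}\ =\ 16(n+1). \qedhere
\]
\end{proof}

If the long half is moved to a new record, then the suffix links in $C_i$ have to be redirected too.
This does not affect the order of the total cost.

\begin{corollary}\label{cor:links}
$\sum_{i=1}^n\min\{|S_i|,\,|L_i|+|C_i|\}=O(n)$.
\end{corollary}
\begin{proof}
Since $\min\{|S_i|,|L_i|+|C_i|\}\le\min\{|S_i|,|L_i|\}+\min\{|S_i|,|C_i|\}$, it remains to bound the sum of the last terms.
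For a string $y$ that is maximal at time $n$, let $\gamma(y)$ be the number of suffix links entering $[y]_n$.
Then $\sum_y\gamma(y)\le2n$.
By Lemma~\ref{lem:update}, once $y$ is maximal, the number of suffix links entering its node never decreases.
In particular $|C_i|\le\gamma(\longest{v_i})$.

Give each current node $u$ the potential $\min\{\mathrm{in}(u),2\gamma(\longest u)\}$, where $\mathrm{in}(u)$ is the number of edges entering $u$.
Think of a step as performing its split first and adding its new edges afterwards, and regard $\vL_i$ as the continuation of $v_i$.
The creation of the short halves raises the total potential by at most $\sum_y2\gamma(y)\le4n$, and the new edges raise it by at most $3n$.

Now consider a split, and let $\gamma=\gamma(\longest{v_i})$.
If $|L_i|\ge\gamma$, then $\min\{|S_i|,|C_i|\}\le\min\{|S_i|,|L_i|\}$.
Otherwise, passing from $v_i$ to $\vL_i$ lowers the potential by
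\[
 \min\{|S_i|+|L_i|,2\gamma\}-|L_i|\ \ge\ \min\{|S_i|,\gamma\}\ \ge\ \min\{|S_i|,|C_i|\}.
\]
Therefore $\sum_i\min\{|S_i|,|C_i|\}\le\sum_i\min\{|S_i|,|L_i|\}+7n$, and Theorem~\ref{thm:smaller} applies.
\end{proof}

\section{Online algorithm for constructing PDAWGs}\label{sec:algorithm}

Our algorithm follows the outline of~\cite{Blumer85,PDAWG}, with two differences.
It moves the smaller side of each split, and it replaces the successor searches on edge labels by list scans of constant amortized cost.

\subsection{Transitions and the longest repeated suffix}

The two lemmas of this subsection are variants of lemmas in~\cite{PDAWG}.
We prove them in the form that we need.
The hypothesis of the first one holds in particular for every $x\in[y]_i$.

\begin{lemma}\label{lem:trans}
Let $y$ be maximal at time $i$, and let $x$ be a pv-suffix of $y$ with $\RPos_i(x)\setminus\{i\}=\RPos_i(y)\setminus\{i\}$.
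Let $Z=\{\,b\in\calN\mid b>|x|\text{ and }yb\in\PFactor(T_i)\,\}$.
\begin{enumerate}[(a)]
\item If $c\in\Sigma$, or if $c\in\calN$ and $c\le|x|$, then $\RPos_i(xc)=\RPos_i(yc)$.
\item $x\infty\in\PFactor(T_i)$ if and only if $Z\ne\emptyset$. If $Z=\{b\}$, then $[x\infty]_i=[yb]_i$.
\item If $|Z|\ge2$ and $b=\min Z$, then $[x\infty]_i=F([yb]_i)$ and $\len([x\infty]_i)=b\le|y|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|x|\le\ell\le|y|$, let $y_\ell$ be the pv-suffix of $y$ of length $\ell$.
All these strings have the same end positions below $i$.
So for every symbol $c$, the set $\RPos_i(y_\ell c)$ is the disjoint union of the sets $\RPos_i(yb)$ over all $b$ with $\cut{b}{\ell}=c$.
Taking $\ell=|x|$ gives (a) and (b).
In (c), the label $b$ is finite, so $b\le|y|$.
For $\ell\ge b$, the pv-suffix of $yb$ of length $\ell+1$ is $y_\ell b$, which has the same end positions as $yb$.
For $|x|\le\ell<b$ it is $y_\ell\infty$, whose set of end positions is $\bigcup_{b'\in Z}\RPos_i(yb')$.
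This set does not depend on $\ell$ and is strictly larger than $\RPos_i(yb)$, which proves (c).
\end{proof}

Call an edge leaving a node $u$ \emph{high} if its label is in $\calN$ and larger than $\lo(u)$, and \emph{low} otherwise.
Let $\mu(u)$ be the largest label of a high edge leaving $u$, or $0$ if there is no such edge.

Now fix a step $i$, and let $a=\pv{T}[i]$ and $a_\ell=\cut{a}{\ell}$.
Let $w_\ell$ be the pv-suffix of $T_{i-1}$ of length $\ell$.
The \emph{chain} is the sequence $u_0,u_1,\dots$ of nodes of $\PDAWG(T_{i-1})$ that starts at the sink and follows suffix links to the source.
Its nodes contain exactly the strings $w_\ell$.
The node $u_0$ has no outgoing edge, and every other node $u$ of the chain has $\len(u)\le k_{i-1}$.

\begin{lemma}\label{lem:lrs}
Let $u$ be the first node of the chain that satisfies one of the following conditions:
\begin{enumerate}[(A)]
\item $u$ has an outgoing edge labeled $a_{\len(u)}$;
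\item $u$ has no such edge, $a\in\calN$, and $\min\{a,\mu(u)\}>\lo(u)$.
\end{enumerate}
In case (A), $k_i=\len(u)+1$ and $v_i=\child(u,a_{\len(u)})$.
In case (B), $k_i=\min\{a,\mu(u)\}\le\len(u)$ and $z_i=w_{k_i-1}\infty$ with $w_{k_i-1}\in u$.
If there is no such node, then $k_i=0$ and $v_i$ is the source.
\end{lemma}
\begin{proof}
Call $\ell$ good if $w_\ell a_\ell\in\PFactor(T_{i-1})$.
The good values are exactly $0,\dots,k_i-1$.
A node $u$ of the chain satisfies (A) if and only if $\len(u)$ is good.
Suppose that it does not, and let $w_\ell\in u$.
If $a_\ell\ne\infty$, then $a_\ell=a=a_{\len(u)}$, and $\ell$ is not good by Lemma~\ref{lem:trans}(a).
If $a_\ell=\infty$, that is, if $a\in\calN$ and $a>\ell$, then $\ell$ is good if and only if $\mu(u)>\ell$, by Lemma~\ref{lem:trans}(b).
So the good values in $[\lo(u),\len(u)]$ exist only if $a\in\calN$, and they are then the values below $\min\{a,\mu(u)\}$.
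The first node satisfying (A) or (B) is therefore the one that contains $w_\ell$ for the largest good $\ell$, and the claims follow.
\end{proof}

In case (B), Lemma~\ref{lem:trans} yields $v_i$ from the high edges of $u$ whose labels are at least $k_i$.

\subsection{The update}

A node $u$ is one record.
It stores $\len(u)$, its first end position, and the pointer $F(u)$, from which we get $\lo(u)=\len(F(u))+1$; the source has $\lo=0$.
It also points to a dictionary that maps labels to outgoing edges, and to four doubly linked lists:
\begin{itemize}
\item $\Inc(u)$, the edges entering $u$, in order of increasing length;
\item $\Links(u)$, the nodes whose suffix link points to $u$;
\item $\High(u)$, the high edges leaving $u$, in order of increasing label;
\item $\Low(u)$, the low edges leaving $u$, in any order.
\end{itemize}
An edge stores its label, its length, and a pointer to the node it enters, but no pointer to the node it leaves.
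Nodes and edges know their cells in the lists that contain them.
One more dictionary maps each parameter character to its last occurrence, and is used to compute $\pv{T}[i]$.
We start with the source alone and run Algorithm~\ref{alg:step} for $i=1,\dots,n$.
The new sink has first end position $i$, and both halves of a split node inherit the first end position of that node.

\begin{algorithm2e}[t]
\caption{Updating $\PDAWG(T_{i-1})$ to $\PDAWG(T_i)$\label{alg:step}}
Let $a\leftarrow\pv{T}[i]$, and walk along the chain to find $k=k_i$ and $v=v_i$ by Lemma~\ref{lem:lrs}\label{ln:find}\;
Create the new sink $r$ with $\len(r)=i$\;
\lFor{each node $u$ of the chain with $\len(u)\ge k$}{add an edge labeled $a_{\len(u)}$ from $u$ to $r$\label{ln:sink}}
\lIf{$k=\len(v)$}{let $F(r)\leftarrow v$ and \textbf{return}}
Enumerate $S_i$ and $L_i\cup C_i$ alternately, until one of them is exhausted\label{ln:race}\;
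\eIf{$S_i$ is exhausted}{
  Keep the record of $v$ for $\vL$, and create a record for $\vS$\;
  Redirect the edges in $S_i$ to $\vS$\;
}{
  Keep the record of $v$ for $\vS$, and create a record for $\vL$\;
  Hand the dictionary and the lists $\Links$, $\High$ and $\Low$ of $v$ over to $\vL$\;
  Redirect the edges in $L_i$ and the suffix links in $C_i$ to $\vL$\;
}
Set the lengths and suffix links of $\vS$, $\vL$ and $r$ as in Lemma~\ref{lem:update}\label{ln:links}\;
\lFor{each label $b$ of $\vL$ with $b\in\Sigma$ or $b\le k$}{add an edge labeled $b$ from $\vS$ to $\child(\vL,b)$\label{ln:copy}}
Let $Z$ be the set of labels $b\in\calN$ of $\vL$ with $b>k$\;
\lIf{$Z=\{b\}$}{add an edge labeled $\infty$ from $\vS$ to $\child(\vL,b)$}
\lIf{$|Z|\ge2$}{add an edge labeled $\infty$ from $\vS$ to $F(\child(\vL,\min Z))$\label{ln:inf}}
Move the edges with label at most $k+1$ from $\High(\vL)$ to $\Low(\vL)$\label{ln:demote}\;
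\end{algorithm2e}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:step} turns $\PDAWG(T_{i-1})$ into $\PDAWG(T_i)$.
\end{lemma}
\begin{proof}
The nodes, the suffix links and the targets of the old edges are correct by Lemmas~\ref{lem:update} and~\ref{lem:lrs}.
Let $x$ be an edge at time $i$ that was not an edge at time $i-1$.
If $x^-$ was already maximal, then $x$ is a new factor, that is, a pv-suffix of $T_i$ longer than $k$.
These edges are added in Line~\ref{ln:sink}.
Otherwise $x^-$ is an old factor that has just become maximal, so there is a split and $x^-=z_i$.
Hence after Line~\ref{ln:links} only the edges leaving $\vS$ are missing.
The strings $z_i$ and $y=\longest{\vL}$ have the same end positions below $i$.
So Lemma~\ref{lem:trans}, applied at time $i$, shows that Lines~\ref{ln:copy}--\ref{ln:inf} add exactly the missing edges.
\end{proof}

\subsection{Time complexity analysis}

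\begin{theorem}\label{thm:main}
$\PDAWG(T)$ can be built online from left to right on a pointer machine, with every edge and suffix link stored as a direct pointer, in $O(n)$ time and space plus $O(n)$ insertions and lookups in dictionaries.
Each dictionary has at most $\sigma+\pi+1$ keys, and there are $O(n)$ keys in total.
\end{theorem}
\begin{proof}
Let $E_i$ be the number of edges created in step $i$, and let $\Delta_i=k_{i-1}-k_i+1\ge0$.
We show that, apart from $O(1+E_i)$ dictionary operations, step $i$ can be carried out, and all lists kept in order, in time
\begin{equation}\label{eq:cost}
 O\bigl(1+E_i+\Delta_i+\min\{|S_i|,|L_i|+|C_i|\}\bigr).
\end{equation}

\emph{Line~\ref{ln:find}.}
Testing (A) and (B) at a node takes one lookup and one access to the end of its list $\High$.
Every visited node except possibly the last receives a new edge in Line~\ref{ln:sink}.
In case (B), we scan $\High(u)$ backwards over the labels that are at least $k_i$.
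These lie in $\{k_i,\dots,\len(u)\}\cup\{\infty\}$, and $\len(u)\le k_{i-1}$ because $u\ne u_0$.
So there are at most $\Delta_i+1$ of them.

\emph{Line~\ref{ln:sink}.}
The new edges appear in order of decreasing length, so $\Inc(r)$ is built in sorted order.
At its origin $u$, a low edge is put anywhere in $\Low(u)$, and an edge labeled $\infty$ is appended to $\High(u)$.
The remaining case is $\lo(u)<a\le\len(u)$, which occurs for at most one node of the chain.
There we find the place of the edge by scanning $\High(u)$ backwards.
If $u=u_0$, the list is empty.
Otherwise we pass at most $\len(u)-a+1\le k_{i-1}-a+1$ edges.
This is at most $\Delta_i$, because $a\ge k_i$.
Indeed, either $u$ is the node of case (B) and $k_i=\min\{a,\mu(u)\}$, or $u$ satisfies neither (A) nor (B) and $k_i\le\lo(u)$.

\emph{Lines~\ref{ln:race}--\ref{ln:links}.}
The set $S_i$ is an initial segment of $\Inc(v)$, the set $L_i$ is the rest of that list, and $C_i$ is given by $\Links(v)$.
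So the two enumerations, started at opposite ends of $\Inc(v)$, stop after $O(1+\min\{|S_i|,|L_i|+|C_i|\})$ time.
Within the same time we move the exhausted side to the new record, preserving its order.
Handing over a dictionary or a list means copying a pointer.
The node $\vS$ starts with no outgoing edges, takes the place of $v$ in the list $\Links$ of the old $F(v)$, and gets $\Links(\vS)=\{\vL,r\}$.

\emph{Lines~\ref{ln:copy}--\ref{ln:demote}.}
Until Line~\ref{ln:demote}, the lists of $\vL$ are still classified by the old value $\lo(v)=\lo(\vS)\le k$.
So Line~\ref{ln:copy} copies all of $\Low(\vL)$ to $\Low(\vS)$ and an initial segment of $\High(\vL)$ to $\High(\vS)$.
The next two entries of $\High(\vL)$ give $\min Z$ and tell whether $|Z|\ge2$.
Line~\ref{ln:demote} moves the copied segment and at most one more edge.
All this takes $O(1+E_i)$ time.

It remains to insert each new edge $z_ic$, which has length $k+1$, into the list $\Inc$ of its target.
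Let $y=\longest{\vL}$.
The target is $[yb]_i$ or $F([yb]_i)$, where $yb$ is the edge of $\vL$ from which the new edge was derived.
The pv-suffixes of $y$ whose lengths lie strictly between $k$ and $|y|$ are non-maximal members of $\vL$.
Hence no edge entering the target has a length strictly between $k+1$ and $|y|+1$.
If the target is $[yb]_i$, the new edge therefore goes immediately before $yb$.
If it is $F([yb]_i)$, its members have length at most $|y|$ by Lemma~\ref{lem:trans}(c), and the new edge goes at the end.
This proves~\eqref{eq:cost}.

Now $\sum_iE_i\le3n$ by Theorem~\ref{thm:known}, the sum $\sum_i\Delta_i$ telescopes to at most $n$, and the last terms of~\eqref{eq:cost} add up to $O(n)$ by Corollary~\ref{cor:links}.
The space is linear in the number of nodes and edges.
Finally, a finite numeric label of a node $u$ points back to the last occurrence of some parameter character in $\longest u$.
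So $u$ has at most $\sigma+\pi+1$ labels.
\end{proof}

We may implement the dictionaries by balanced search trees, or by dynamic perfect hashing~\cite{Dietzfelbinger94}, which uses linear space and constant expected amortized time per operation.
Together with Theorem~\ref{thm:known}, this gives the following.

\begin{corollary}\label{cor:main}
The PDAWG of a p-string of length $n$ can be built online from left to right, and its p-suffix tree can be built online from right to left, using $O(n)$ space and
\begin{enumerate}[(a)]
\item $O(n\log(\pi+\sigma))$ deterministic time on a pointer machine, or
\item $O(n)$ expected time on the word RAM, if a character fits in a machine word.
\end{enumerate}
\end{corollary}

As usual, the label of a tree edge is represented by text positions, which are obtained from $\len$ and the first end position.
Under (a), the queries of Theorem~\ref{thm:known} are available after every step.

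\begin{remark}
Bound (a) is optimal for comparison-based algorithms whenever $|\Pi|+|\Sigma|\le n$.
To see this, let $s=\min\{\max\{|\Pi|,|\Sigma|\},\lfloor n/2\rfloor\}$, and fix $s$ characters of the larger alphabet.
Consider the $s^{n-s}$ texts over these characters that begin by listing them in a fixed order.
These texts partition their positions by equality of characters in pairwise different ways, and the PDAWG reveals this partition.
Indeed, its only path with $n$ edges spells $\pv T$, which settles the parameter case.
In the static case, $T[p]=T[q]$ if and only if the $p$-th and $q$-th nodes after the source on that path lie below the same child of the source in the suffix link tree.
So a decision tree needs at least $s^{n/2}$ leaves.
Amortization is also unavoidable, since the last step for $\mathtt a^{n-1}\mathtt b$ creates $n$ edges.
\end{remark}

\section{Number of edge redirections}\label{sec:redirect}

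We now return to the convention of~\cite{PDAWG}, under which the old node always becomes the long half and the construction makes $\Theta(n+R(T))$ changes.

\begin{theorem}\label{thm:redirect}
Every text $T$ of length $n$ satisfies $R(T)\le(4\sqrt\pi+6)n$ and $R(T)=O(n^{5/4})$.
Conversely, if\/ $2\le n\le|\Sigma|^{|\Pi|}$, then some text $T\in(\Sigma\cup\Pi)^n$ satisfies
\[
 n+R(T)=\Omega\bigl(n\min\{|\Pi|^{1/2},n^{1/4}\}\bigr).
\]
\end{theorem}

The hidden constants are absolute.
In particular, if the static alphabet is unrestricted, the bound is tight for all $n$ and all $|\Pi|\ge1$.
The theorem follows from Lemmas~\ref{lem:sqrt}, \ref{lem:quarter} and~\ref{lem:lower} below.

\subsection{Redirections and their witnesses}

Let $f_i=i-k_i+1$ be the position where $z_i$ starts.
We have $f_i\ge2$, and $f_i$ is non-decreasing in $i$.
Each edge in $S_i$ equals $t(e,i)$ for a unique $e\in[f_i,i]$.
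We call the pair $(e,i)$ a \emph{redirection}, and $e-f_i$ its \emph{offset}.

For a \emph{shift} $d\ge1$, an interval $[e,i]$ with $e\le i+1$ is \emph{$d$-matched} if $e>d$ and $T[e:i]\approx T[e-d:i-d]$.
Equivalently, $i-d$ is an end position of $t(e,i)$.
Subintervals of a $d$-matched interval are $d$-matched.

\begin{lemma}\label{lem:basic}
Let $(e,i)$ be a redirection.
\begin{enumerate}[(a)]
\item If $[e,i]$ is $d$-matched, then so is $[f_i,i]$.
\item There is a shift $d$, called a \emph{witness} of $(e,i)$, such that $[e,i-1]$ is $d$-matched and $[e-1,i-1]$ is not.
\item No other redirection has both the same string $t(e,i)$ and the same offset.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $t(e,i)$ and $z_i$ have the same end positions in $T_{i-1}$.
For (b), the string $t(e,i-1)$ is maximal at time $i-1$ and $e\ge2$.
So it has an end position $p\le i-1$ that $t(e-1,i-1)$ does not have.
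Then $p\ne i-1$, and we take $d=i-1-p$.
For (c), let $x=t(e,i)$, so that the offset is $k_i-|x|$.
After step $i$, the node of $x$ has length $k_i$.
If $x\in S_{i'}$ for some $i'>i$, then $k_{i'}<k_i$, and the offset is smaller.
\end{proof}

Fix an integer $K\ge2$.
Call a redirection $(e,i)$ \emph{deep} if there are at least $K$ redirections $(e',i)$ with $f_i<e'<e$.
Each step has at most $K+1$ redirections that are not deep.

For a deep redirection $(e,i)$, choose $K$ such redirections $(e',i)$ and one witness for each, and let $W(e,i)$ be the set of these witnesses.
If $d$ is the witness chosen for $(e',i)$, then $e'$ is the least position such that $[e',i-1]$ is $d$-matched.
Hence $|W(e,i)|=K$.

In the next three lemmas, for a fixed position $e$, we list the deep redirections with first component $e$ as $(e,i_1),\dots,(e,i_r)$ with $i_1<\dots<i_r$, and we write $W_j=W(e,i_j)$.

\begin{lemma}\label{lem:deep}
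The following hold for $1\le j\le r$.
\begin{enumerate}[(a)]
\item For $d\in W_j$, the interval $[e-1,i_j-1]$ is $d$-matched and $[e,i_j]$ is not.
\item For $d\in W_j$ and $h<j$, the interval $[f_{i_h},i_h]$ is $d$-matched. In particular, $W_1,\dots,W_r$ are pairwise disjoint.
\item If\/ $\max W_j<f\le f_{i_j}$, then the $K$ strings $t(f-d,i_j-1-d)$ with $d\in W_j$ are distinct.
\item If $j<r$, then $T[e-1]$ is a parameter character that does not occur in $T[e:i_j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $d\in W_j$, let $e_d$ be the least position such that $[e_d,i_j-1]$ is $d$-matched.
The positions $e_d$ are distinct and satisfy $f_{i_j}<e_d<e$.

(a) The first claim follows from $e_d\le e-1$.
If $[e,i_j]$ were $d$-matched, then $[f_{i_j},i_j]$ would be too by Lemma~\ref{lem:basic}(a), contrary to $e_d>f_{i_j}$.

(b) By (a), the interval $[e,i_h]$ is $d$-matched, so $d\notin W_h$. Now apply Lemma~\ref{lem:basic}(a).

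(c) Since $e_d>f$, the longest common pv-suffix of $t(f-d,i_j-1-d)$ and $t(f,i_j-1)$ has length $i_j-e_d$. These lengths are distinct.

(d) Let $d$ be a witness of $(e,i_{j+1})$ itself.
Then $[e,i_{j+1}-1]$ is $d$-matched and $[e-1,i_{j+1}-1]$ is not.
By Lemma~\ref{lem:basic}(a) for $(e,i_j)$, and because $f_{i_j}<e$, the interval $[e-1,i_j]$ is $d$-matched.
So there is a position $p$ with $i_j<p<i_{j+1}$ such that $[e-1,p-1]$ and $[e,p]$ are $d$-matched but $[e-1,p]$ is not.
The strings $X=T[e-1:p]$ and $X'=T[e-1-d:p-d]$ can then disagree in only one respect: the first and last characters are equal in exactly one of them.
This is impossible if $X[1]$ is static.
It is also impossible if $X[1]=X[q]$ for some $1<q<|X|$.
For then $X'[1]=X'[q]$, and both equalities are equivalent to the equality of the $q$-th and last characters, on which $X$ and $X'$ agree.
Hence $T[e-1]$ is a parameter character that does not occur in $T[e:p-1]$.
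\end{proof}

\subsection{Upper bounds}

For the first bound, we construct for each offset $\delta$ a small set of tokens for which almost all deep redirections of offset $\delta$ are forks.

\begin{lemma}\label{lem:sqrt}
$R(T)\le(4\sqrt\pi+6)n$.
\end{lemma}
\begin{proof}
For $\delta\ge1$, let $O_\delta$ be the set of trie nodes $\pv Y$ such that $|Y|\ge\delta$ and $Y[\delta]$ is a parameter character that does not occur in $Y$ after position $\delta$.
This set is closed under taking prefixes of length at least $\delta$.
Let $\mathcal F_\delta$ be the subforest of the trie formed by the members of $O_\delta$ and all their children.
Its roots have length $\delta$, and its internal nodes lie in $O_\delta$.
Let $\Lambda_\delta$ be the set of leaves of those trees of $\mathcal F_\delta$ that have at least two leaves.

A tree with $\lambda\ge2$ leaves satisfies $\lambda\le2(\lambda-1)=2\sum_y(\deg(y)-1)$, where $y$ ranges over the internal nodes and $\deg(y)$ is the number of children.
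Each trie node belongs to at most $\pi$ of the sets $O_\delta$, and the sum of $\deg(y)-1$ over all internal nodes of the trie is less than $n$.
Therefore
\begin{equation}\label{eq:Lambda}
 \sum_{\delta\ge1}|\Lambda_\delta|\le2\pi n .
\end{equation}
For each $y\in\Lambda_\delta$, place a \emph{$\delta$-token} on the trie node that is the pv-suffix of $y$ of length $|y|-\delta$.

Fix $e$ and $j$ with $2\le j\le r-2$.
Let $f=f_{i_j}$, $\delta=e-f$ and $x=t(e,i_j)$.
We claim that $x$ is a $K$-fork with respect to the $\delta$-tokens.

Let $h\in\{j,j+1\}$ and $d\in W_h$.
By Lemma~\ref{lem:deep}(b), the interval $[f_{i_{j-1}},i_{j-1}]$ is $d$-matched, and it contains $[f,e-1]$.
So $f>d$, and the string
\[
 y_d=t(f-d,\,i_h-1-d)
\]
begins with $t(f,e-1)$, which has length $\delta$ and does not depend on $d$.
The $\delta$-th position of $y_d$ is the text position $e-1-d$.
Since $[e-1,i_h-1]$ is $d$-matched and $h<r$, Lemma~\ref{lem:deep}(d) gives $y_d\in O_\delta$.
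By Lemma~\ref{lem:deep}(c), the $K$ strings $y_d$ with $d\in W_h$ are distinct.
Their children $t(f-d,i_h-d)$ are thus $K$ distinct nodes of the same depth in one tree of $\mathcal F_\delta$.
Choose a leaf of $\mathcal F_\delta$ in the subtree of each.
As $K\ge2$, we get $K$ distinct members of $\Lambda_\delta$, and the token of the one chosen for $d$ lies in the subtree of the trie node $t(e-d,i_h-d)$.

Now apply Lemma~\ref{lem:deep}(a).
For $h=j+1$, the string $t(e-d,i_h-d)$ has $x$ as a prefix.
For $h=j$, it is a child of $x^-$ other than $x$.
So $K$ tokens lie in the subtree of $x$, and $K$ more lie in the subtrees of its siblings.
This proves the claim.

By Lemma~\ref{lem:basic}(c), Lemma~\ref{lem:fork} and~\eqref{eq:Lambda}, at most $\sum_\delta2|\Lambda_\delta|/K\le4\pi n/K$ deep redirections have $2\le j\le r-2$.
There are at most three other deep redirections for each $e$.
Hence $R(T)\le(K+1)n+3n+4\pi n/K$.
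Take $K=\max\{2,\lceil2\sqrt\pi\rceil\}$.
\end{proof}

For the second bound, we treat small offsets by~\eqref{eq:H}, and observe that a large offset forces the LRS to have few occurrences.

\begin{lemma}\label{lem:quarter}
$R(T)=O(n^{5/4})$.
\end{lemma}
\begin{proof}
Let $D\ge1$ be an integer.
For a fixed $e$, the offsets $e-f_{i_j}$ are non-increasing in $j$.
We distinguish two kinds of positions $e$ with $r\ge1$.

Suppose first that $(e,i_1)$ has offset less than $D$.
Let $j<r$ and $x=t(e,i_j)$.
By Lemma~\ref{lem:deep}(a), the shifts in $W_{j+1}$ show that $N(x)\ge K$, and those in $W_j$ show that $B(x)\ge K$.
So $x\in H_K$.
By Lemma~\ref{lem:basic}(c) and~\eqref{eq:H}, the numbers $r-1$ of all such positions $e$ add up to at most $2D(n+1)/K$.

Suppose next that $(e,i_1)$ has offset $\delta\ge D$.
Put $i=i_1$ and $x=t(e,i)$, and let $P=\RPos_{i-1}(x)=\RPos_{i-1}(z_i)$.
By Lemma~\ref{lem:deep}(b), the shifts in $W_2,\dots,W_r$ give $(r-1)K$ distinct elements of $P$.
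We claim that any two elements of $P$ differ by more than $\delta$.
Otherwise, choose $q\in[1,\delta]$ and then the least $p$ such that $p$ and $p-q$ both lie in $P$.
The interval of length $|z_i|$ ending at $p$ is $q$-matched.
As $q+|x|\le|z_i|$, it contains the interval of length $|x|$ ending at $p-q$, which is an occurrence of $x$.
So $p-2q\in P$, contrary to the choice of $p$.
Since all elements of $P$ are at least $|z_i|>\delta$, we get $|P|\le n/D$, and so $r-1\le n/(DK)$.

Altogether, $R(T)\le(K+1)n+n+2D(n+1)/K+n^2/(DK)$.
Take $D=\lceil\sqrt n\,\rceil$ and $K=\lceil n^{1/4}\rceil+1$.
\end{proof}

\subsection{Lower bound}

Let $g\ge2$ and $G=g^2$.
We use $3G$ distinct parameter characters $\mathtt b_1,\dots,\mathtt b_{2G},\mathtt c_1,\dots,\mathtt c_G$, a static character $\#$, and a \emph{marker} $M\in\Sigma^{7G}$.
Define the \emph{blocks}
\begin{align*}
 V_{s,j}&=\#\;\mathtt b_1\cdots\mathtt b_{2G}\;M\;\mathtt c_1\cdots\mathtt c_{sg}\;\mathtt b_{G+j}\,\mathtt b_{G+g+j}\cdots\mathtt b_{G+(g-1)g+j} &&(0\le s<g,\ 1\le j\le g),\\
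 U_\rho&=\#\;\mathtt b_\rho\cdots\mathtt b_{2G}\;M\;\mathtt c_1\cdots\mathtt c_G &&(1\le\rho\le G).
\end{align*}
The \emph{gadget} with marker $M$ consists of all the blocks $V_{s,j}$ in any order, followed by $U_1U_2\cdots U_G$.
It has $2G$ blocks of length at most $11G$, so its length is at most $22g^4$.

The idea is as follows.
While $\mathtt c_{sg+1},\dots,\mathtt c_{sg+g}$ are read in $U_\rho$, the $g$ blocks $V_{s,j}$ put $g$ nodes on the chain, and each new character replaces these nodes by $g$ others.
The outgoing edges of the replaced nodes all enter one node.
That node is split anew for every $\rho$, because the blocks $U_\rho$ get shorter.

\begin{lemma}\label{lem:gadget}
If\/ $T$ begins with a concatenation of gadgets with distinct markers, then each of these gadgets causes at least $g^5/3$ redirections.
\end{lemma}
\begin{proof}
Fix a gadget and integers $2\le\rho\le G$, $0\le s<g$ and $1\le h<g$.
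Let $m=sg+h$, and let $i$ be the position of $\mathtt c_{m+1}$ in $U_\rho$.
We show that $|S_i|\ge g$.
This suffices, since there are $(G-1)g(g-1)\ge g^4/3$ such positions.

For $1\le\lambda\le2G$, let $y_\lambda=\pv{\mathtt b_\lambda\cdots\mathtt b_{2G}\,M\,\mathtt c_1\cdots\mathtt c_{m+1}}$.
All parameter characters in this p-string are distinct.
Every maximal run of static characters in the gadgets is a single $\#$ or a marker.
So an occurrence of $y_\lambda$ in $T_{i-1}$ must align $M$ with the marker of an earlier block of the same gadget, and must lie inside that block.

Let $\rho-1\le\lambda\le G+hg+1$.
Then $y_\lambda$ occurs in $U_{\rho'}$ for all $\rho'<\rho$, and in $V_{s',j}$ for all $s'>s$.
It does not occur in $V_{s',j}$ for $s'<s$, which is too short.
Nor does it occur in $V_{s,j}$.
There the $(m+1)$-th character after the marker is $\mathtt b_{G+hg+j}$, which also appears among $\mathtt b_\lambda,\dots,\mathtt b_{2G}$.
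Hence all these strings $y_\lambda$ belong to one node at time $i-1$.
The occurrence of $y_\rho$ ending at $i$ is preceded by $\#$, and every earlier one is preceded by a parameter character.
So $z_i=y_\rho$.
Its node also contains $y_{\rho-1}$, and is therefore split in step $i$.

Finally, let $1\le j\le g$ and $\lambda=G+(h-1)g+j+1$, so that $\rho<\lambda\le G+hg+1$.
The first $m$ characters after the marker of $V_{s,j}$ are distinct, and the largest index of a character $\mathtt b$ among them is $\lambda-1$.
So $y_\lambda^-$ occurs in $V_{s,j}$ and $y_{\lambda-1}^-$ does not.
Both strings end at position $i-1$, so $y_\lambda^-$ is maximal at time $i-1$.
Thus $y_\lambda$ is an edge at time $i-1$, and it belongs to $S_i$.
The $g$ values of $j$ give $g$ distinct edges.
\end{proof}

\begin{lemma}\label{lem:lower}
If\/ $2\le n\le|\Sigma|^{|\Pi|}$, then some $T\in(\Sigma\cup\Pi)^n$ has $n+R(T)=\Omega(n\min\{|\Pi|^{1/2},n^{1/4}\})$.
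\end{lemma}
\begin{proof}
Let $g\ge0$ be the largest integer with $3g^2\le|\Pi|$ and $22g^4\le n$.
If $g<2$, the minimum is bounded by a constant and any text will do.
Otherwise $g=\Theta(\min\{|\Pi|^{1/2},n^{1/4}\})$.
Let $q=\lfloor n/(22g^4)\rfloor\ge n/(44g^4)$.

There are at least $q$ distinct markers.
Indeed, if $3(g+1)^2>|\Pi|$, then $7G\ge3(g+1)^2>|\Pi|$, and so $|\Sigma|^{7G}\ge n$.
If not, then $n<22(g+1)^4$, so $q\le5$, while the hypothesis implies $|\Sigma|\ge2$.
Let $T$ consist of $q$ gadgets with distinct markers, padded with $\#$ to length $n$.
By Lemma~\ref{lem:gadget}, $R(T)\ge qg^5/3\ge ng/132$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that parameter characters do not make the online construction of DAWGs asymptotically harder.
As for static strings, $O(n)$ dictionary operations and $O(n)$ pointer changes suffice, and the same is true of the right-to-left construction of p-suffix trees.
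Unlike for static strings, it matters which half of a split node keeps the old record.
Always choosing the long half leads to $\Theta(n\min\{|\Pi|^{1/2},n^{1/4}\})$ changes in the worst case.
In particular, for unbounded $|\Pi|$, the instances with $\Omega(n|\Pi|)$ changes that were sought in~\cite{PDAWG} do not exist.

Two questions remain.
Our linear time bound on the word RAM is randomized, and a deterministic one would follow from deterministic dictionaries with constant amortized time on the keys that arise here.
Also, our lower bound on redirections needs enough distinct markers.
When $n>|\Sigma|^{|\Pi|}$, the upper bounds of Theorem~\ref{thm:redirect} still hold, but we have not determined the exact order of the worst case.

\begin{thebibliography}{99}

\bibitem{Baker93}
B.~S. Baker.
A theory of parameterized pattern matching: algorithms and applications.
In \emph{Proc. STOC 1993}, pages 71--80, 1993.

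\bibitem{Baker96}
B.~S. Baker.
Parameterized pattern matching: algorithms and applications.
\emph{J. Comput. Syst. Sci.}, 52(1):28--42, 1996.

\bibitem{Blumer85}
A.~Blumer, J.~Blumer, D.~Haussler, A.~Ehrenfeucht, M.~T. Chen, and J.~Seiferas.
The smallest automaton recognizing the subwords of a text.
\emph{Theor. Comput. Sci.}, 40:31--55, 1985.

\bibitem{ColeH03}
R.~Cole and R.~Hariharan.
Faster suffix tree construction with missing suffix links.
\emph{SIAM J. Comput.}, 33(1):26--42, 2003.

\bibitem{Crochemore86}
M.~Crochemore.
Transducers and repetitions.
\emph{Theor. Comput. Sci.}, 45:63--86, 1986.

\bibitem{Dietzfelbinger94}
M.~Dietzfelbinger, A.~Karlin, K.~Mehlhorn, F.~Meyer auf der Heide, H.~Rohnert, and R.~E. Tarjan.
Dynamic perfect hashing: upper and lower bounds.
\emph{SIAM J. Comput.}, 23(4):738--761, 1994.

\bibitem{EvenS81}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
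\emph{J. ACM}, 28(1):1--4, 1981.

\bibitem{Fujisato18}
N.~Fujisato, Y.~Nakashima, S.~Inenaga, H.~Bannai, and M.~Takeda.
Right-to-left online construction of parameterized position heaps.
In \emph{Proc. PSC 2018}, 2018. arXiv:1808.01071.

\bibitem{Hashimoto22}
D.~Hashimoto, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka, and A.~Shinohara.
Computing the parameterized Burrows--Wheeler transform online.
In \emph{Proc. SPIRE 2022}, pages 70--85, 2022.

\bibitem{HopcroftU73}
J.~E. Hopcroft and J.~D. Ullman.
Set merging algorithms.
\emph{SIAM J. Comput.}, 2(4):294--303, 1973.

\bibitem{Inenaga20}
S.~Inenaga.
Pointer-machine algorithms for fully-online construction of suffix trees and DAWGs on multiple strings.
arXiv:2005.00681, 2020.

\bibitem{Iseri24}
K.~Iseri, T.~I, D.~Hendrian, D.~K\"oppl, R.~Yoshinaka, and A.~Shinohara.
Breaking a barrier in constructing compact indexes for parameterized pattern matching.
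In \emph{Proc. ICALP 2024}, LIPIcs 297, article 89, 2024.

\bibitem{KimC21}
S.-H. Kim and H.-G. Cho.
Simpler FM-index for parameterized string matching.
\emph{Inf. Process. Lett.}, 165:106026, 2021.

\bibitem{Kosaraju95}
S.~R. Kosaraju.
Faster algorithms for the construction of parameterized suffix trees.
In \emph{Proc. FOCS 1995}, pages 631--637, 1995.

\bibitem{LeeNP11}
T.~Lee, J.~C. Na, and K.~Park.
On-line construction of parameterized suffix trees for large alphabets.
\emph{Inf. Process. Lett.}, 111(5):201--207, 2011.

\bibitem{PDAWG}
K.~Nakashima, N.~Fujisato, D.~Hendrian, Y.~Nakashima, R.~Yoshinaka, S.~Inenaga, H.~Bannai, A.~Shinohara, and M.~Takeda.
Parameterized DAWGs: efficient constructions and bidirectional pattern searches.
\emph{Theor. Comput. Sci.}, 933:21--42, 2022.
arXiv:2002.06786. Preliminary version in \emph{Proc. CPM 2020}, LIPIcs 161, article 26.

\bibitem{Shibuya04}
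T.~Shibuya.
Generalization of a suffix tree for RNA structural pattern matching.
\emph{Algorithmica}, 39(1):1--19, 2004.

\bibitem{Takagi20}
T.~Takagi, S.~Inenaga, H.~Arimura, D.~Breslauer, and D.~Hendrian.
Fully-online suffix tree and directed acyclic word graph construction for multiple texts.
\emph{Algorithmica}, 82(5):1346--1377, 2020.

\bibitem{Weiner73}
P.~Weiner.
Linear pattern matching algorithms.
In \emph{Proc. 14th Annual Symposium on Switching and Automata Theory}, pages 1--11, 1973.

\end{thebibliography}

\end{document}
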